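# The Kolmogorov–Petrovsky–Piskunov theorem for nonlocal equations with a general monostable reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three theorems on the monostable equation $u_t=\mu*u-u+f(u)$.

- We give an explicit necessary and sufficient condition for travelling waves to exist. It holds for general dispersal measures with a first moment, and for nondegenerate and weak Allee reactions alike.
- For the same measures, the wave of any nonzero speed is unique up to translation. The reaction need only be Lipschitz and monotone near $0$ and $1$.
- For such reactions, if $\mu$ has bounded support and the minimal speed is nonzero, solutions with step-like data converge in shape to the minimal wave.

The proofs use no linearisation at $u=0$. They cover pulled, pushed, borderline and degenerate fronts at once.

## 1. Introduction

Consider
$$u_t=\mu*u-u+f(u),\qquad (\mu*u)(x)=\int u(x-y)\,\mu(dy).\tag{1}$$
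We assume throughout that:

- $\mu$ is a Borel probability measure on $\mathbb R$ with $\int|y|\,d\mu<\infty$ and $\mu((0,\infty))>0$;
- $f$ is Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and $f>0$ on $(0,1)$.

A *wave of speed $c$* is a nonincreasing function $\varphi$, with $\varphi(-\infty)=1$ and $\varphi(+\infty)=0$, such that $\varphi(x-ct)$ solves (1). Yagisita's abstract theorem [19] gives $c_*\in(-\infty,+\infty]$ such that a wave of speed $c$ exists if and only if $c\ge c_*$.

Three questions remain. When is $c_*$ finite? Is the wave of a given speed unique? Does the minimal wave attract solutions, as in the theorem of Kolmogorov, Petrovsky and Piskunov [15] for the local equation?

### Previous results

**Existence.** An exponential moment of $\mu$ is sufficient [10, 19, 20]. It is necessary when $f'(0)>0$ [13, 20]. When $f'(0)=0$, the threshold is known for two families:

- power reactions with algebraic kernels (Alfaro and Coville [2]);
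- logarithmically degenerate reactions with stretched exponential kernels (Bouin, Coville and Zhang [6]).

The general dichotomy is described as unknown in [2].

**Uniqueness.** Carr and Chmaj [8] treat reactions of KPP type. Coville, Dávila and Martínez [10] treat non-KPP reactions with $f'(0)>0$, for compactly supported $C^1$ kernels. They also show that uniqueness can fail at speed $0$. Chen, Fu and Guo [9] allow degenerate reactions on the nearest-neighbour lattice. These proofs use precise asymptotics of the profile, which are not available for general $\mu$ and $f$.

**Convergence.** For KPP-type reactions, see Graham [14] and, for branching random walks, Aïdékon [1]. Roquejoffre [17] obtains sharp asymptotics for smooth, even, compactly supported kernels, with separate arguments for the KPP regime and the pushed (ZFK) regime.

For the local equation, one argument covers all monostable reactions: comparison of steepness [11, 15]. In nonlocal problems this comparison requires log-concavity [3]; see the discussion in [16]. The substitutes developed for general monostable recursions give tightness [7, 16]. I know of no convergence theorem for (1) that covers general monostable reactions.

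### New results

Put $M(x)=\int (y-x)_+\,\mu(dy)$. Let $\theta$ solve $\theta'=-f(\theta)$ with $\theta(0)=1/2$.

**Theorem A (existence).** *Assume that for some $C_0$,*
$$f(u)/u\le C_0\,f(v)/v\qquad(0<u\le v\le 1/2).\tag{A}$$
*Then waves exist if and only if there is $C>0$ such that*
$$M(x)\le C\,\theta(x/C)\qquad\text{for all }x\ge0.\tag{2}$$
*If (2) fails, every solution with $\liminf_{x\to-\infty}u(0,x)>0$ accelerates: it tends to $1$ uniformly on $\{x\le ct\}$ for every $c$.*

Condition (A) holds if $f'(0)>0$. It also holds if $f(u)/u$ is nondecreasing near $0$, which is the weak Allee effect. No regularity of the tail of $\mu$ is needed. Here are four special cases.

| $f(u)$ as $u\to0$ | Waves exist if and only if |
|---|---|
| $\asymp u$ | $\mu((x,\infty))=O(e^{-\varepsilon x})$ for some $\varepsilon>0$ |
| $\asymp u\lvert\log u\rvert^{-\alpha}$, $\alpha>0$ | $\mu((x,\infty))=O(\exp(-\varepsilon x^{1/(1+\alpha)}))$ for some $\varepsilon>0$ |
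| $\asymp u^\beta$, $\beta>1$ | $\mu((x,\infty))=O(x^{-\beta/(\beta-1)})$ |
| $\asymp e^{-1/u}$ | $M(x)=O(1/\log x)$ |

The two main theorems do not use (A). They assume instead that
$$f\text{ is nondecreasing near }0\text{ and nonincreasing near }1.\tag{M}$$

**Theorem B (uniqueness).** *Assume (M). Any two waves with the same speed $c\ne0$ are translates of each other.*

Call a Borel function $u_0:\mathbb R\to[0,1]$ *step-like* if $u_0=1$ near $-\infty$ and $u_0=0$ near $+\infty$. We consider three settings, each with a spatial domain $G$.

- **(a)** $\mu$ has a nonzero absolutely continuous part, and $G=\mathbb R$.
- **(b)** The support of $\mu$ generates the group $\mathbb Z$, and $G=\mathbb Z$.
- **(c)** $\mu$ is not concentrated on any lattice $d\mathbb Z$, the initial datum is nonincreasing, and $G=\mathbb R$.

For monotone data, (b) and (c) cover every $\mu$ up to scaling.

**Theorem C (convergence).** *Assume (M), that $\mu$ has bounded support, and that $c_*\neq0$. Let $\varphi$ be the wave of speed $c_*$.*

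*(i) In each of the settings (a), (b), (c), every solution with a step-like initial datum satisfies*
$$\sup_{x\in G}|u(t,x)-\varphi(x-X(t))|\to0\qquad(t\to\infty)$$
*for some function $X$. Moreover, $X(t+h)-X(t)\to c_*h$ uniformly for $h\in[0,1]$.*

*(ii) In setting (a), assume also that $\mu((-\infty,0))>0$, $f\in C^1$ and $f'(1)<0$. Let $u$ be a solution with $u(0,x)=0$ for large $x$. Suppose that $u$ invades, meaning that $u(t,\cdot)\to1$ uniformly on $[c_1t,c_2t]$ for some $c_1<c_2$. Then the conclusion of (i) holds, with the supremum taken over $x\ge c_1t$.*

Here $c_*<\infty$ by [19, Theorem 15]. The condition $c_*\ne0$ is automatic if $\mu$ has nonnegative mean, by (4) below. Part (ii) covers all compactly supported data that invade. By Lemma 1, it also covers all data that vanish near $+\infty$ and have a positive lower limit at $-\infty$.

Theorem C does not give the lower-order terms of $X(t)$, which are known in the regimes studied in [14, 17]. I do not prove convergence for kernels with unbounded support.

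### Methods

There are two main new tools. Lemma 4 orders two waves on the whole line from information on a window of fixed length. Lemma 5 shows that steepness comparison does hold for nonlocal equations, up to a horizontal error that does not grow with time.

We combine these with the sliding method [5], its space-time form [4], limits of the Heaviside solution [11], Weinberger's recursion [18], and Fife–McLeod barriers [12].

## 2. Preliminaries

Let $K$ be the Lipschitz constant of $f$, and put $k=1+K$. Write
$$H=\mathbf 1_{(-\infty,0]},\qquad \nu_t=\sum_{j\ge0}\frac{t^j}{j!}\mu^{*j},\qquad T_+(z)=\mu((z,\infty)),\qquad T_-(z)=\mu((-\infty,-z)).$$
The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

Solutions take values in $[0,1]$ and are defined at every point. That is, we regard (1) as an ODE in the space of bounded Borel functions, with solution map $Q^t$. Every solution satisfies $|u_t|\le k$.

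The function $Q^ta$ is the uniform limit of the Euler iterates $(P_{t/n})^na$, where
$$P_ha=a+h(\mu*a-a+f(a)).$$
The map $P_h$ preserves order when $hk\le1$. Hence $Q^t$ preserves order and monotonicity, and it commutes with translations. It is continuous under pointwise convergence, because $|Q^ta-Q^tb|\le e^{Kt}\nu_t*|a-b|$. Comparison of sub- and supersolutions that are Lipschitz in $t$ follows from Gronwall's inequality for $\sup_x(\underline u-\overline u)_+$.

These properties verify the hypotheses of [19, Theorems 6 and 7], after reflecting $x$ and taking right-continuous versions. Those theorems give the number $c_*$ and the following statement.

**(Y)** *Let $a:\mathbb R\to[0,1]$ be nonincreasing, with $a\not\equiv0$ and $a\not\equiv1$. If $(Q^\tau a)(\cdot+c\tau)\le a$ for some $\tau>0$, then $c\ge c_*$.*

A wave satisfies
$$\mathcal L\varphi+f(\varphi)=0,\qquad \mathcal Lw:=cw'+\mu*w-w,$$
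and it is $C^1$ if $c\ne0$. Integrating over $(x,\infty)$ gives
$$c\varphi(x)+\int_0^\infty T_-(z)\varphi(x+z)\,dz=\int_0^\infty T_+(z)\varphi(x-z)\,dz+\int_x^\infty f(\varphi).\tag{3}$$
Letting $x\to-\infty$, we get
$$c>\int y\,\mu(dy).\tag{4}$$

The next lemma is a version of Weinberger's spreading argument [18].

**Lemma 1.** *If $\liminf_{x\to-\infty}u(0,x)>0$ and $c<c_*$, then $u(t,\cdot)\to1$ uniformly on $\{x\le ct\}$.*

*Proof.* By comparison and translation, we may take $u(0)=a_0:=\rho H$ with $0<\rho<1$. Fix $c'\in(c,c_*)$ and put $Sa=(Q^1a)(\cdot+c')$.

The sequence $a_{n+1}=\max(a_0,Sa_n)$ increases to a function $a$ with $Sa\le a$. By (Y), $a\equiv1$. So $Sa_N(0)>\rho$ for some $N$.

Now set $b_0=a_0$ and $b_{n+1}=\max(a_0,Sb_n-\varepsilon)$. This sequence also increases. For small $\varepsilon>0$ we have $Sb_N(0)>\rho$. Hence $Sb_N\ge a_0$, and so $Sb_N\ge b_{N+1}\ge b_N$.

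The function $b_N$ vanishes near $+\infty$ and has supremum less than $1$. Since $u(t,-\infty)\to1$, there are $T$ and $L$ with $u(T)\ge b_N(\cdot+L)$. It follows that
$$u(T+n)\ge a_0(\cdot+L-c'n)\qquad\text{for all }n.$$
Given $\eta>0$, apply $Q^s$ for $s\in[s_0,s_0+1]$, with $s_0$ large. This gives $u(t,x)\ge1-\eta$ for large $t$ and $x\le c't-C_\eta$. ∎

## 3. Proof of Theorem A

On $[0,1/2]$ define $g(u)=\sup_{0<s\le1}f(su)/s$. Then $g$ is Lipschitz, both $g(u)$ and $g(u)/u$ are nondecreasing, and $f\le g\le C_0f$.

Let $\Theta'=-g(\Theta)$ with $\Theta(0)=1/2$. On $[0,\infty)$, the function $\Theta$ is log-convex and satisfies $\theta(C_0x)\le\Theta(x)\le\theta(x)$. So (2) is equivalent to the same condition with $\Theta$ in place of $\theta$.

**Necessity.** Take a wave with speed $c>0$ and $\varphi(0)=1/2$. Let $x\ge0$. The left side of (3) is at most $(c+\int|y|\,d\mu)\varphi(x)$. The first term on the right is at least $M(x)/2$. Hence, for some $C$,
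$$\varphi(x)\ge F(x):=C^{-1}\Big(M(x)+\int_x^\infty g(\varphi)\Big).$$
Then $F'\le-g(\varphi)/C\le-g(F)/C$ almost everywhere, and $F(0)\le1/2$. Therefore $M(x)\le CF(x)\le C\Theta(x/C)$.

**Sufficiency.** Suppose $M(x)\le C\Theta(x/C)$, and keep this $C$ fixed. Put $p(x)=\Theta(x/(2C))$ for $x\ge0$, and $p(x)=1$ for $x<0$. For $x\ge0$,
$$M(x)\le Cp(2x),\qquad \int_x^\infty g(p)=2Cp(x).$$
If $0\le z\le x/2$ and $M(z)>0$, log-convexity gives
$$\frac{p(x-z)}{p(x)}\le\frac{p(z)}{p(2z)}\le p(2z)^{-1/2}\le\Big(\frac C{M(z)}\Big)^{1/2}.$$
Since $M'=-T_+$ almost everywhere, splitting the integral at $z=x/2$ gives
$$\int_0^\infty T_+(z)p(x-z)\,dz\le 2\sqrt{CM(0)}\,p(x)+M(x/2)\le\big(2\sqrt{CM(0)}+C\big)p(x).$$

Let $c=3C+2\sqrt{CM(0)}$. Define $\mathcal T\psi=1$ on $(-\infty,0)$, and
$$\mathcal T\psi(x)=\frac1c\Big(\int_0^\infty T_+(z)\psi(x-z)\,dz+\int_x^\infty g(\psi)\Big)\qquad(x\ge0).$$
We have shown that $\mathcal Tp\le p$. The iterates $\mathcal T^np$ therefore decrease to a nonincreasing fixed point $\psi$, which is Lipschitz on $[0,\infty)$. For almost every $x>0$,
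$$-c\psi'(x)=\int_{y>0}\big(\psi(x-y)-\psi(x)\big)\mu(dy)+g(\psi(x))\ \ge\ \big(\mu*\psi-\psi+f(\psi)\big)(x).$$

On $x<0$, replace $\psi$ by $\min(1,\psi(0)-kx/c)$. This lowers $\psi$, so the supersolution inequality $-c\psi'\ge\mu*\psi-\psi+f(\psi)$ persists on $x>0$. By the choice of slope, it also holds almost everywhere on $x<0$. Thus $\psi(x-ct)$ is a Lipschitz supersolution, and (Y) gives $c_*\le c$.

The statement on acceleration is Lemma 1 with $c_*=\infty$. ∎

## 4. Proof of Theorem B

Fix a speed $c\ne0$ at which waves exist. Fix $\delta\in(0,1/4)$ such that $f$ is nondecreasing on $[0,2\delta]$ and nonincreasing on $[1-\delta,1]$. The difference $w$ of two waves of speed $c$ satisfies $\mathcal Lw\le K|w|$.

### 4.1 Two estimates

**Lemma 2 (Harnack inequality).** *For each $\ell>0$ there is $C_\ell$ with the following property. If $w\ge0$ is bounded and $C^1$, and $\mathcal Lw\le Kw$, then*
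$$w(x')\le C_\ell\,w(x)\qquad(|x-x'|\le\ell).$$
*For every wave $\varphi$ of speed $c$, the same inequality holds for $|\varphi'|$. In particular, $\varphi'<0$ everywhere.*

*Proof.* We have
$$\frac d{ds}\big[e^{-ks}w(x+cs)\big]\le-e^{-ks}(\mu*w)(x+cs).\tag{5}$$
In particular, $w(x)\ge e^{-ks}w(x+cs)$ for $s\ge0$.

There are $0<r_1<r_2$ such that $J=\{cr:r_1\le r\le r_2\}$ has positive $\mu$-measure. This holds by assumption if $c>0$, and by (4) if $c<0$. For $y\in J$ and $0\le s\le r_1/2$, the previous inequality gives
$$w(x+cs-y)\ge e^{-kr_2}w(x-cr_1/2).$$
Integrating (5) over $[0,r_1/2]$ now gives $w(x)\ge\kappa\,w(x-cr_1/2)$. We have lower bounds for $w(x)$ in both directions, and iterating them proves the first claim.

For the second claim, take $w=(\varphi-\varphi(\cdot+\varepsilon))/\varepsilon$ and let $\varepsilon\downarrow0$. ∎

The operator $\mathcal L$ generates the process $Z_t=x+ct-Y_t$, where $Y$ is the compound Poisson process with rate $1$ and jump law $\mu$. By (4), $Z_t\to+\infty$ almost surely. By transience, the expected time spent in any unit interval, from any starting point, is at most a constant $\Gamma$.

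Let $\tau_A=\inf\{t:Z_t\ge A\}$. Bounding the expected number of jumps from $(-\infty,A]$ into $(A+\ell,\infty)$ gives
$$\mathbb P_x(Z_{\tau_A}>A+\ell)\le e(\ell):=\Gamma\sum_{j\ge0}T_-(\ell+j)\qquad(x\le A).\tag{6}$$
Since $\mu$ has a first moment, $e(\ell)\to0$ as $\ell\to\infty$.

**Lemma 3.** *For every wave $\varphi$ of speed $c$, there are $x_0$ and $C$ such that $|\varphi'(y)|\le C|\varphi'(x)|$ whenever $y\ge x\ge x_0$.*

*Proof.* Choose $B$ with $\varphi(B)\le\delta$. For $\varepsilon>0$, the function $w=\varphi-\varphi(\cdot+\varepsilon)$ is nonnegative, and $\mathcal Lw\le0$ on $[B,\infty)$.

Choose $\ell$ with $e(\ell)\le1/4$. Choose $x_0$ such that $\mathbb P_x(\inf_tZ_t\le B)\le1/4$ for $x\ge x_0$. Stop $Z$ when it leaves $(B,y)$. Optional stopping and Lemma 2 give
$$w(x)\ge\tfrac12\min_{[y,y+\ell]}w\ge w(y)/(2C_\ell).$$
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. ∎

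### 4.2 Comparison from a window

**Lemma 4.** *For every wave $\varphi$ of speed $c$, all sufficiently large $\ell$ have the following property. Let $\psi$ be any wave of speed $c$. Suppose that for arbitrarily large $A$ there is $\eta=\eta(A)>0$ such that*
$$\psi-\varphi\ge\eta\ \text{ on }[A,A+\ell],\qquad \psi-\varphi\ge-\eta\ \text{ on }[A,\infty).\tag{7}$$
*Then $\psi\ge\varphi$ on $\mathbb R$.*

The key point is that $\ell$ does not depend on $\psi$ or on its position.

*Proof.* Choose $B>0$ with $\varphi(-B)\ge1-\delta$ and $\varphi(B)\le\delta$. Let $N$ be the total time that $Z$ spends in $(-\infty,B]$. It is finite almost surely, so
$$\mathbb E_xe^{-KN}\ge q:=\mathbb E_{-B}\,e^{-KN}>0\qquad(x\ge-B).$$
Take any $\ell$ with $2e(\ell)<q$.

In (7) we have $\eta\le\psi(A)$, so $\eta\to0$ as $A\to\infty$. Fix $A>B$ for which (7) holds with $\eta\le\delta$. Let $s\ge0$ be the least number such that
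$$w:=\psi(\cdot-s)-\varphi\ge0\quad\text{on }[-B,A].$$
It exists because $\varphi(-B)<1$. The bounds (7) also hold for $w$.

Put $V=K\mathbf 1_{\{x\le B,\ w(x)\ge0\}}$. We claim that
$$\mathcal Lw\le Vw\quad\text{on }\{x<A:\ w(x)<\eta\}.\tag{8}$$
Recall that $\mathcal Lw=f(\varphi)-f(\psi(\cdot-s))$. There are three cases.

- If $x\le B$ and $w(x)\ge0$, then (8) is the Lipschitz bound.
- If $w(x)<0$, then $x<-B$. Hence $\varphi(x)>\psi(x-s)\ge\psi(-B-s)\ge\varphi(-B)\ge1-\delta$, and so $\mathcal Lw(x)\le0$.
- If $x>B$, then $\varphi(x)\le\psi(x-s)\le2\delta$, and again $\mathcal Lw(x)\le0$.

Start $Z$ at $x\le A$. Let $\tau$ be the first time at which $Z\ge A$ or $w(Z)\ge\eta$. By (8) and optional stopping,
$$w(x)\ge\mathbb E_x\Big[e^{-\int_0^\tau V(Z_t)\,dt}\,w(Z_\tau)\Big].$$
We always have $w(Z_\tau)\ge-\eta$. So $w\ge-\eta$ on $\mathbb R$. Moreover, $w(Z_\tau)\ge\eta$ unless $Z_{\tau_A}>A+\ell$. By (6),
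$$w(x)\ge\eta\,(q-2e(\ell))>0\qquad(-B\le x\le A).$$
The minimality of $s$ forces $s=0$. Thus $\psi-\varphi\ge-\eta$ on $\mathbb R$. Let $A\to\infty$. ∎

In particular, if $\psi>\varphi$ near $+\infty$, then $\psi\ge\varphi$ everywhere.

### 4.3 End of the proof

Let $\varphi$ and $\psi$ be waves of speed $c$. Take $\ell$ such that Lemma 4 holds for both.

**Step 1: some translates are ordered.** If $\psi=\varphi$ near $+\infty$, then $\psi(\cdot-1)>\varphi$ there, and so $\psi(\cdot-1)\ge\varphi$ everywhere.

Otherwise, since $\psi-\varphi\to0$ at $+\infty$, there are arbitrarily large $A$ with
$$\eta:=|\psi-\varphi|(A)=\max_{[A,\infty)}|\psi-\varphi|>0.$$
After exchanging the two waves if necessary, $\psi(A)-\varphi(A)=\eta$ for arbitrarily large such $A$. Monotonicity gives
$$\psi(x-\ell)-\varphi(x)\ge\psi(A)-\varphi(A)=\eta\qquad(A\le x\le A+\ell),$$
$$\psi(x-\ell)-\varphi(x)\ge\psi(x)-\varphi(x)\ge-\eta\qquad(x\ge A).$$
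By Lemma 4, $\psi(\cdot-\ell)\ge\varphi$.

**Step 2: the optimal translate is $\varphi$.** Translate $\psi$ so that $w=\psi-\varphi\ge0$, while $\psi(\cdot+\varepsilon)\ge\varphi$ fails for every $\varepsilon>0$.

Suppose that $\limsup_{x\to\infty}w(x)/|\psi'(x)|>0$. By Lemma 2, there are $A_n\to\infty$ and $\kappa>0$ such that $w\ge2\kappa|\psi'(A_n)|$ on $[A_n,A_n+\ell]$. By Lemma 3, there is $\varepsilon>0$ such that, for all large $n$,
$$\psi(x)-\psi(x+\varepsilon)\le\kappa|\psi'(A_n)|\qquad(x\ge A_n).$$
So $\psi(\cdot+\varepsilon)$ satisfies (7) with $A=A_n$ and $\eta=\kappa|\psi'(A_n)|$. Lemma 4 gives $\psi(\cdot+\varepsilon)\ge\varphi$, a contradiction.

Hence $w=o(|\psi'|)$ at $+\infty$. For each $\varepsilon\in(0,1)$ and all large $x$, Lemma 2 now gives
$$\psi(x)-\psi(x+\varepsilon)\ge\varepsilon|\psi'(x)|/C_1>w(x).$$
Thus $\varphi>\psi(\cdot+\varepsilon)$ near $+\infty$, and so $\varphi\ge\psi(\cdot+\varepsilon)$ everywhere. Letting $\varepsilon\downarrow0$ gives $\varphi=\psi$. ∎

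## 5. Steepness comparison with a bounded error

From now on, the hypotheses of Theorem C hold and $\operatorname{supp}\mu\subset[-R,R]$. We write $\varphi$ for the wave of speed $c_*$ with $\varphi(0)=1/2$.

Let $a,b:\mathbb R\to[0,1]$ be nonincreasing. A *bad crossing* of $(a,b)$ is a pair $x_1\le x_2$ with
$$a(x_1)<b(x_1+2R),\qquad a(x_2)>b(x_2).$$
Write $a\succ b$ if, for every $s\in\mathbb R$, the pair $(a,b(\cdot+s))$ has no bad crossing.

This relation is unchanged by translating either function, and it is closed under pointwise limits. Also $H\succ b$ for every $b$, since a bad crossing would require $x_1>0\ge x_2$.

**Lemma 5.** *If $a\succ b$, then $Q^ta\succ Q^tb$ for all $t\ge0$.*

*Proof.* It suffices to treat one Euler step $P=P_h$ with $hk\le1$. We show that a bad crossing $x_1\le x_2$ of $(Pa,Pb)$ produces one of $(a,b)$.

If $x_2\le x_1+2R$, monotonicity gives
$$Pa(x_1)\ge Pa(x_2)>Pb(x_2)\ge Pb(x_1+2R),$$
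which is impossible. So $x_2>x_1+2R$.

The value $Pa(x)$ depends only on the restriction of $a$ to $[x-R,x+R]$, and it does so monotonically. Hence there are $y_1\le x_1+R$ and $y_2\ge x_2-R$ such that $a(y_1)<b(y_1+2R)$ and $a(y_2)>b(y_2)$. Since $y_1<y_2$, this is a bad crossing of $(a,b)$. ∎

Let $U(t)=Q^tH$, and let $t_n\to\infty$. Choose $x_n\in G$ within distance $1$ of $\sup\{x:U(t_n,x)\ge1/2\}$. By Helly's theorem and the bound $|U_t|\le k$, along a subsequence,
$$U(t_n+t,x_n+x)\to W(t,x)\qquad\text{for every }(t,x)\in\mathbb R^2.$$
The limit $W$ solves (1) for all $t\in\mathbb R$. It is nonincreasing in $x$, and $W(0,-2)\ge1/2\ge W(0,2)$.

**Proposition 6.** *There is $B>0$ such that*
$$\varphi(x-c_*t+B)\le W(t,x)\le\varphi(x-c_*t-B)\qquad\text{on }\mathbb R^2.$$

*Proof.* **Step 1: $W$ is steep.** Let $V$ be any solution on $\mathbb R^2$ that is nonincreasing in $x$. Since $H\succ V(-t_n)$, Lemma 5 gives $U(t_n+t)\succ V(t)$. Hence
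$$W(t)\succ V(t)\qquad(t\in\mathbb R).\tag{9}$$
In particular $W(0)\succ\varphi$. Taking first $x_1=2$ and then $x_2=-2$ in the definition, we obtain
$$W(0,x)\le\varphi(x-3-2R)\quad(x\ge2),\qquad W(0,x)\ge\varphi(x+3+2R)\quad(x\le-2).\tag{10}$$
The limits $W(t,\pm\infty)$ solve $y'=f(y)$. So $W(t,-\infty)=1$ and $W(t,+\infty)=0$, and these limits are locally uniform in $t$.

**Step 2: translates of $W$ are almost ordered.** Let $V=W(\cdot+\tau,\cdot+\xi)$. By (9), both $W(t)\succ V(t)$ and $V(t)\succ W(t)$. We claim that
$$W\ge V(\cdot,\cdot+2R)\ \text{ on }\mathbb R^2\qquad\text{or}\qquad W\le V(\cdot,\cdot-2R)\ \text{ on }\mathbb R^2.\tag{11}$$
Suppose both inequalities fail at the same time $t$, say $W(t,x)<V(t,x+2R)$ and $W(t,x')>V(t,x'-2R)$.

- If $x\le x'$, then $(x,x')$ is a bad crossing of $(W(t),V(t))$.
- If $x>x'$, then $(x'-2R,x)$ is a bad crossing of $(V(t),W(t))$.

So at each time, one of the two inequalities holds for all $x$. One of them holds along a sequence of times tending to $-\infty$. By comparison, it then holds at all times. This proves (11).

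**Step 3: $W$ has a speed.** Define
$$\sigma(\tau)=\inf\{\xi:\ W(\cdot+\tau,\cdot+\xi)\le W\text{ on }\mathbb R^2\}.$$
For large $\xi$ the second alternative in (11) fails, so $\sigma(\tau)<\infty$. By Step 1, $\sigma$ is locally bounded below. It is subadditive by definition.

If $\xi+2R<\sigma(\tau)$, the first alternative in (11) fails. The second then gives $\sigma(-\tau)\le2R-\xi$. Hence $\sigma(\tau)+\sigma(-\tau)\le4R$. It follows that $\sigma$ is locally bounded and
$$\sigma(\tau)+\sigma(\tau')-4R\le\sigma(\tau+\tau')\le\sigma(\tau)+\sigma(\tau').$$
Therefore $\lim_j2^{-j}\sigma(2^j\tau)$ exists, is additive in $\tau$, and lies within $4R$ of $\sigma(\tau)$. Being locally bounded, it equals $c\tau$ for some $c\in\mathbb R$.

Put $D=4R+1$ and $\widetilde W(t,z)=W(t,z+ct)$. We have shown that
$$\widetilde W(t',z+D)\le\widetilde W(t,z)\qquad\text{for all }t,t',z.$$
So $a=\inf_t\widetilde W(t,\cdot)$ satisfies $\widetilde W(t,\cdot+D)\le a\le\widetilde W(t,\cdot)$ for every $t$.

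By comparison, $a(\cdot+D)\le(Q^\tau a)(\cdot+c\tau)\le a$ for all $\tau\ge0$. The middle term is therefore nonincreasing in $\tau$. As $\tau\to\infty$, it converges to a wave $\psi$ of speed $c$, and
$$\psi(x-ct)\le W(t,x)\le\psi(x-ct-2D).\tag{12}$$
In particular $c\ge c_*$.

**Step 4: $c=c_*$.** Let $c'>c_*$ with $c'\ne0$. Take a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put $\overline\varphi=\min(1,\varphi+\eta\chi)$ with $\eta>0$. Where $\overline\varphi<1$,
$$c'\overline\varphi'+\mu*\overline\varphi-\overline\varphi+f(\overline\varphi)\le(c'-c_*)\varphi'+\big[\eta(c'\chi'+\mu*\chi-\chi)+f(\varphi+\eta\chi)-f(\varphi)\big].$$
The bracket vanishes for $x>1+R$. By (M), it is nonpositive where $\varphi\ge1-\delta$. On the remaining bounded interval it is $O(\eta)$, while $\varphi'\le-\kappa$ there. So $\overline\varphi(x-c't)$ is a supersolution for small $\eta$.

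Since $\overline\varphi\ge\varphi$ and $\overline\varphi=1$ near $-\infty$, (10) shows that $W(0)$ lies below a translate of $\overline\varphi$. Comparison and (12) give $c\le c'$. Hence $c=c_*$. By Theorem B, $\psi$ is a translate of $\varphi$. ∎

## 6. Removing the error: proof of Theorem C(i)

Write $c=c_*$. In this section, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly for $(t,x)$ in bounded subsets of $\mathbb R\times G$.

**Proposition 7.** *Let $u_n$ be solutions on $[-t_n,\infty)$, where $t_n\to\infty$. In setting (c), let them be nonincreasing in $x$. Suppose that, for some $B>0$,*
$$\varphi(x-ct+B)-o(1)\le u_n(t,x)\le\varphi(x-ct-B)+o(1).\tag{13}$$
*Then, along a subsequence, $u_n(t,x)=\varphi(x-ct-s)+o(1)$ for some $s\in\mathbb R$.*

*Proof.* The equation does not regularise in $x$, so we slide in $t$.

**Step 1: two preliminary facts.** Put $\omega(t,x)=|\varphi'(x-ct)|$. By Lemma 2, $\omega$ changes by a bounded factor under bounded shifts of $(t,x)$. So (13) gives $|u_n-\varphi(x-ct)|\le C\omega+o(1)$. Since $\mu$ has bounded support, (1) then gives
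$$|\partial_tu_n|\le C\omega+o(1).\tag{14}$$

Next, let $\varepsilon>0$. There are arbitrarily long compact intervals $I$, each with some $\kappa>0$, such that:

- in setting (a), $\nu_1\ge\kappa\,dy$ on $I$;
- in setting (b), $\nu_1(\{y\})\ge\kappa$ for all $y\in I\cap\mathbb Z$;
- in setting (c), $\nu_1(J)\ge\kappa$ for every interval $J\subset I$ of length $\varepsilon$.

In (a), $\mu*\mu$ dominates a multiple of Lebesgue measure on some interval, and we take convolution powers. In (b) and (c), the support of $\nu_1$ contains the semigroup generated by $\operatorname{supp}\mu$. Take $d>0$ in $\operatorname{supp}\mu$. This semigroup has dense image in $G/d\mathbb Z$, because a closed subsemigroup of a compact group is a subgroup. Adding positive multiples of $d$ gives the claim.

**Step 2: sliding.** For $\alpha\ge0$, let $P(\alpha)$ be the statement
$$u_n\Big(t+\frac{\xi-\alpha}c,\ x+\xi\Big)\le u_n(t,x)+o(1),\quad\text{uniformly for }\xi\in G\cap[-1,1].$$
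By (13), $P(\alpha)$ holds for $\alpha\ge2B$. The set of $\alpha$ for which it holds is closed, because $|\partial_tu_n|\le k$. We show that this set is also open at every $\alpha>0$ that it contains.

Assume $P(\alpha)$ with $\alpha>0$. Put $\tau=(\xi-\alpha)/c$ and
$$w_n(t,x)=u_n(t,x)-u_n(t+\tau,x+\xi).$$
By (14), it suffices to prove
$$w_n\ge\kappa\omega-o(1).\tag{15}$$
Here and below, constants are independent of $n,t,x,\xi$, and the terms $o(1)$ are uniform in $\xi$.

We have $\partial_tw_n\ge\mu*w_n-kw_n-2K(w_n)_-$. The negative part $(w_n)_-$ is bounded by $1$, and it is $o(1)$ by $P(\alpha)$. Also $\nu_s\ge\nu_1$ for $s\ge1$. So for fixed $T$, Duhamel's formula gives
$$\int (w_n)_+(t-s,x-y)\,\nu_1(dy)\le Cw_n(t,x)+o(1)\qquad(1\le s\le2T).\tag{16}$$

Choose an integer $N$ with $N\alpha\ge2B+2$, and set $T=1+N(1+\alpha)/|c|$. Put $\varepsilon=1/N$ in setting (c), and $\varepsilon=0$ otherwise. Take $I$ as in Step 1, containing $[y_*-N-3,\,y_*+N+3]$ for some $y_*\in G$. For $y\in G\cap[y_*,y_*+1]$ and $0\le j\le N$, define
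$$s_j=T-j\tau\in[1,2T],\qquad y_j=y-j(\xi-\varepsilon),\qquad p_j=(t-s_j,\,x-y_j).$$
From $p_0$ to $p_N$, the coordinate $x-ct$ increases by $N(\alpha-\varepsilon)\ge2B+1$. By (13) and Lemma 2,
$$\sum_{j<N}\big(u_n(p_j)-u_n(p_{j+1})\big)=u_n(p_0)-u_n(p_N)\ge\kappa\,\omega(t,x)-o(1).\tag{17}$$
We now bound the terms of this sum.

- In setting (a), the $j$-th term is $w_n(p_j)$. Average (17) over $y\in[y_*,y_*+1]$.
- In setting (b), the $j$-th term is again $w_n(p_j)$. Take $y=y_*$.
- In setting (c), take $y=y_*$. By monotonicity in $x$, the $j$-th term is at most $w_n(t-s_j,x-y')$ for every $y'\in[y_j,y_j+\varepsilon]$.

In each case, Step 1 and (16) bound each resulting term by $Cw_n(t,x)+o(1)$. Together with (17), this proves (15).

By connectedness, $P(\alpha)$ holds for all $\alpha>0$. By closedness, it also holds for $\alpha=0$.

**Step 3: the limit.** Applying $P(0)$ with $\xi$ and $-\xi$, and iterating, we get
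$$u_n(t,x)=u_n(t-x/c,0)+o(1).$$
By the Arzelà–Ascoli theorem, along a subsequence, $u_n(-z/c,0)\to\psi(z)$ locally uniformly. Hence $u_n(t,x)=\psi(x-ct)+o(1)$.

The statements $P(\alpha)$ with $\xi=0$ show that $\psi$ is nonincreasing. By (13), it has limits $1$ and $0$. Passing to the limit in the time-integrated equation at $x=0$ shows that $\psi$ is a wave of speed $c$. By Theorem B, it is a translate of $\varphi$. ∎

*Proof of Theorem C(i).* A solution with a step-like datum satisfies
$$U(t,x+L)\le u(t,x)\le U(t,x-L)$$
for some $L$. Let $t_n\to\infty$. Take $x_n$ and a subsequence as in Section 5, and put $u_n(t,x)=u(t_n+t,x_n+x)$.

Proposition 6 gives (13), with a larger $B$. The errors are even uniform in $x\in\mathbb R$ for bounded $t$. This is because $U$ is monotone in $x$ and Lipschitz in $t$, while $\varphi$ is continuous with limits $1$ and $0$.

Apply Proposition 7 on bounded sets, and use these uniform bounds for large $|x|$. Along a further subsequence,
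$$\sup_{0\le h\le1}\ \sup_{x\in G}|u(t_n+h,x)-\varphi(x-x_n-ch-s)|\to0.\tag{18}$$
Since $(t_n)$ was arbitrary,
$$\inf_{X\in\mathbb R}\ \sup_{x\in G}|u(t,x)-\varphi(x-X)|\to0.$$
Choose $X(t)$ within $1/t$ of attaining this infimum. As $\varphi$ is strictly decreasing, (18) gives $X(t_n+h)-x_n\to s+ch$ uniformly for $h\in[0,1]$. Hence $X(t+h)-X(t)\to ch$ uniformly for $h\in[0,1]$. ∎

## 7. General data: proof of Theorem C(ii)

We trap $u$ between translates of a step-like solution, up to a vanishing error. Decreasing $\delta$, we may assume that $f'\le-2\gamma_0<0$ on $[1-2\delta,1]$. Put $c'=(c_1+c_2)/2$.

**Step 1: exponential convergence behind the front.** For $t\ge t_0$ and $c_1t\le x\le c_2t$, the function $z=1-u$ satisfies $z_t\le\mu*z-z-2\gamma_0z$. For small $\lambda>0$, the function
$$e^{-\gamma_0(t-t_0)}+e^{\lambda(x-c_2t)}+e^{-\lambda(x-c_1t)}$$
satisfies the reverse inequality. It is at least $1$ at time $t_0$ and outside the cone, so it dominates $z$. Hence, for some $\gamma\in(0,\gamma_0]$,
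$$1-u(t,x)\le Ce^{-\gamma t}\qquad(|x-c't|\le R).\tag{19}$$

**Step 2: a reference solution with slope bounded below.** Choose $L>R$ and $V_0\in C^1$ such that:

- $V_0=1$ on $(-\infty,-L]$ and $V_0=0$ on $[L,\infty)$;
- $V_0'<0$ on $(-L,L)$;
- the closed $R$-neighbourhood of $\{\delta\le V_0\le1-\delta\}$ lies in $(-L,L)$.

Let $V(t)=Q^tV_0$, and let $X_V$ be its front position from part (i). The function $v=-V_x\ge0$ is continuous and solves $v_t=\mu*v-v+f'(V)v$. Hence
$$v(t)\ge e^{-ks}\nu_s*v(t-s)\qquad(0\le s\le t).\tag{20}$$
Let $\mathcal N$ be the set of $(t,x)$ such that $x$ is within distance $R$ of $\{\delta\le V(t,\cdot)\le1-\delta\}$. We claim that $v\ge\kappa$ on $\mathcal N$.

At $t=0$, we have $v>0$ on $\mathcal N$ by the choice of $V_0$. For $t>0$, (20) gives $v>0$ everywhere, because $\mu$ charges both half-lines. Compactness then proves the claim for bounded $t$.

For large $t$, the difference $x-X_V(t-1)$ is bounded on $\mathcal N$. Take an interval $[y_1,y_2]$ on which $\nu_1\ge\kappa\,dy$. By (20),
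$$v(t,x)\ge\kappa\big(V(t-1,x-y_2)-V(t-1,x-y_1)\big).$$
By part (i) and the strict monotonicity of $\varphi$, the right side is bounded below by a positive constant on $\mathcal N$ for large $t$. This proves the claim.

**Step 3: a subsolution.** Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\delta]$ and $\chi=1$ on $[1-\delta,1]$. Put $q(t)=q_0e^{-\gamma t}$, where $0<q_0\le\delta$ and $q_0\sup\chi'\le1/2$. For an increasing function $\zeta$ with $\zeta(0)=0$, define
$$\underline u(t,x)=\big(V-q\,\chi(V)\big)(t,x+\zeta(t)).$$
Then $0\le\underline u\le1-q$. The residual $\underline u_t-(\mu*\underline u-\underline u+f(\underline u))$ equals
$$-\zeta'v\,(1-q\chi'(V))+f(V)-f(V-q\chi(V))+\gamma q\chi(V)+q\big(\mu*\chi(V)-\chi(V)-\chi'(V)V_t\big),$$
evaluated at $(t,x+\zeta(t))$.

Off $\mathcal N$, the function $\chi(V)$ is identically $0$ or identically $1$ within distance $R$ of the point. In the first case the residual is $-\zeta'v\le0$. In the second it is at most $(\gamma-2\gamma_0)q\le0$.

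On $\mathcal N$, the residual is at most $-\kappa\zeta'/2+Cq$. Choose $\zeta'=2Cq/\kappa$. Then $\underline u$ is a subsolution, and $\zeta$ is bounded.

**Step 4: conclusion.** For large $T$, consider the inequality
$$u(T+t,\,c'T+x)\ge\underline u(t,x).$$
It holds for $t=0$ and $x\ge0$, because $u$ invades and $\underline u(0,x)=0$ for $x\ge L$. By (19), it holds on the strip $|x-c't|\le R$. Since $\mu$ has range $R$, comparison extends it to all $t\ge0$ and $x\ge c't$.

On $[c_1t,c't]$ we already know that $u\to1$ uniformly. Also, $u$ lies below a spatial translate of $V$, since this is true at time $0$. Applying part (i) to $V$, we find $B$ and $\eta(t)\to0$ such that
$$\varphi(x-X_V(t)+B)-\eta(t)\le u(t,x)\le\varphi(x-X_V(t)-B)+\eta(t)\qquad(x\ge c_1t).$$
The upper bound implies $c_2\le c_*$, so $X_V(t)-c_1t\to\infty$. Hence, for any $t_n\to\infty$, the functions $u_n(t,x)=u(t_n+t,X_V(t_n)+x)$ satisfy (13). Proposition 7 applies, and we conclude as in part (i). ∎
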